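\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Xscr}{\mathscr{X}}
\newcommand{\Lscr}{\mathscr{L}}
\newcommand{\Mscr}{\mathscr{M}}
\newcommand{\Fscr}{\mathscr{F}}
\newcommand{\Iscr}{\mathscr{I}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\an}{\operatorname{an}}

\begin{document}

\title[Faithful tropicalizations via ideals of strata]{Faithful tropicalizations by adjoint linear systems via ideals of strata}
\author{Claude}
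\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,L)$ be a smooth polarized variety of dimension $d$ having a polarized regular strictly semistable model $\Xscr$ in equi-characteristic zero. Kawaguchi and Yamaki showed that $|L^{\otimes m}\otimes\omega_X|$ faithfully tropicalizes the skeleton of $\Xscr$ once $m$ reaches the Fujita freeness bound for dimension $d$. We give a short proof. Classical Kodaira vanishing and Nakayama's lemma show that the adjoint bundle on $\Xscr$, twisted by the ideal of any union of strata, is globally generated. General sections of these twists then read off the barycentric coordinates of the skeleton. We recover, and lower, the number of sections given by Kawaguchi and Yamaki for a simplicial dual complex. The proof also covers dual complexes in which several simplices have the same vertices. In that case the number of sections acquires a logarithmic term, which we show cannot be omitted.
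\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $L$ be an ample line bundle on a connected smooth projective variety $X$ of dimension $d\geq 1$ over a field $K$. A classical problem asks how large $m$ must be for the adjoint system $|L^{\otimes m}\otimes\omega_X|$ to define a morphism, or an embedding, into projective space. Kawaguchi and Yamaki \cite{KY} treated a non-Archimedean version, in which the object to be embedded is a Berkovich skeleton and the target is tropical projective space. The purpose of this paper is to give a simpler proof of their theorem.

From now on, $K$ is the fraction field of a complete discrete valuation ring $R$ whose residue field $k$ has characteristic zero. A regular strictly semistable model $\Xscr$ of $X$ determines a skeleton $S(\Xscr)$ in the Berkovich space $X^{\an}$, which is a copy of the dual complex of the special fiber $\Xscr_s$. Nonzero sections $s_0,\dots,s_n$ of a line bundle on $X$ with no common zero define a map
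\begin{equation}
\label{eqn:map}
\varphi\colon X^{\an}\longrightarrow\TT\PP^n,\qquad
p\longmapsto(-\log|s_0(p)|:\cdots:-\log|s_n(p)|).
\end{equation}
One calls $\varphi$ a \emph{faithful tropicalization} of $S(\Xscr)$ if it embeds $S(\Xscr)$ and respects the integral structures (see \S\ref{subsec:faithful}).

As in \cite{KY}, let $\phi(d)$ be the least integer such that $N^{\otimes m}\otimes\omega_Z$ is globally generated whenever $m\geq\phi(d)$ and $N$ is an ample line bundle on a smooth projective variety $Z$ of dimension at most $d$ over a field of characteristic zero. Projective space shows that $\phi(d)\geq d+1$, and Angehrn--Siu \cite{AS} proved that $\phi(d)\leq d(d+1)/2+1$. Recent preprints give a linear bound \cite{Han} and announce Fujita's conjectured value $\phi(d)=d+1$ \cite{OAI}. Our argument does not depend on these upper bounds.

Let $E_1,\dots,E_\ell$ be the irreducible components of $\Xscr_s$, and let $c$ be the largest number of connected components of an intersection of some of the $E_i$. Thus $c=1$ exactly when the dual complex is a simplicial complex, that is, when each simplex is determined by its vertices. We prove the following form of \cite[Theorem~1.1]{KY}.

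\begin{Theorem}
\label{thm:main}
Let $\Xscr$ be a regular strictly semistable model of $X$ over $R$, and suppose that $L$ is the restriction of a relatively ample line bundle $\Lscr$ on $\Xscr$. Then, for every $m\geq\phi(d)$, the system $|L^{\otimes m}\otimes\omega_X|$ gives a faithful tropicalization of $S(\Xscr)$. More precisely, for every integer
\[
n\geq\max\{d,\ \ell+d\lceil\log_2c\rceil\},
\]
there are $n+1$ nonzero global sections of $L^{\otimes m}\otimes\omega_X$ with no common zero for which $\varphi\colon X^{\an}\to\TT\PP^n$ is a faithful tropicalization of $S(\Xscr)$. In particular, if the dual complex is simplicial, one may take $n=\ell+d$, and even $n=\max\{\ell,d\}$.
\end{Theorem}

The statement in \cite{KY} has $n=\ell+d$ and does not mention $c$. The dual complex is treated there as a simplicial complex: it is so described in \cite[\S2.3]{KY}, and the proof of injectivity in \cite[\S5]{KY} separates two simplices by a vertex lying in only one of them. Strict semistability alone does not force $c=1$, however. Theorem~\ref{thm:main} gives a faithful tropicalization for every $c$, and it gives the count $\ell+d+1$ for $c\leq2$. For arbitrary $c$ that count is false, as the next result shows.

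\begin{Proposition}
\label{prop:lower}
For all integers $c\geq m\geq2$, there is a pair $(\Xscr,\Lscr)$ as in Theorem~\textup{\ref{thm:main}} with $d=1$ and $\ell=2$, where $E_1\cap E_2$ consists of $c$ points, such that every faithful tropicalization of $S(\Xscr)$ by sections of $L^{\otimes m}\otimes\omega_X$ uses at least $\frac14\log_2c$ sections.
\end{Proposition}

Faithful tropicalizations of curves were studied by Katz--Markwig--Markwig \cite{KMM} and Baker--Payne--Rabinoff \cite{BPR}. Gubler--Rabinoff--Werner \cite{GRW} constructed them in every dimension, using arbitrary rational functions. For sections of a prescribed line bundle, besides \cite{KY}, there are results for curves \cite{KYcurves} and for abelian varieties \cite{KYabelian}.

Several of our ingredients come from earlier work. The plan of lifting adjoint sections from the special fiber, and of dividing by a section that vanishes on no stratum, is that of \cite{KY}. Using local equations of the $E_i$ as coordinates, and functions vanishing on strata to distinguish simplices, is standard; compare \cite[\S9]{GRW} and \cite[\S\S2--3]{BFJ}. Vanishing over $R$ is deduced from vanishing on the special fiber in \cite[Appendix~B]{BFJ}. Ideals of unions of strata are central in the vanishing theorems of Ambro and Fujino, which Fujino--Liu apply to Fujita-type freeness (see \cite[\S1 and Theorem~2.8]{FL}). We do not need those theorems. We reduce to the smooth case by exact sequences, in the manner of Norimatsu's lemma \cite[\S4.3]{La}.

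We now describe the proof and the layout of the paper. Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:generation}, we prove that $\Iscr_Y\otimes\Lscr^{\otimes m}\otimes\omega_{\Xscr/R}$ is globally generated for every union $Y$ of strata. The reason is that, modulo a uniformizer, this sheaf is a successive extension of adjoint bundles of the strata, and the strata are smooth. In Section~\ref{sec:unimodular}, we take general sections for $Y=\emptyset,E_1,\dots,E_\ell$. The first $\ell$ coordinates of $\varphi$ are then \emph{equal} to the barycentric coordinates on the whole skeleton. This gives unimodularity at once, and also injectivity if $c=1$. In Section~\ref{sec:faithful}, further choices of $Y$ separate simplices with the same vertices. Section~\ref{sec:number} proves Proposition~\ref{prop:lower} and is not needed for the theorem.

The one global generation statement replaces four steps of \cite{KY}: the vanishing theorem for reducible varieties, the proof of freeness on such varieties by gluing sections, the computation of vanishing orders of lifted sections, and the concavity estimate on simplices. The only vanishing theorem that we use is Kodaira's.

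\subsection*{Notation and conventions}
We fix a uniformizer $\varpi$ of $R$ and normalize the absolute value by $-\log|\varpi|=1$. Note that $R$ contains $\QQ$. A closed subset $Y\subset\Xscr$ carries its reduced structure, and $\Iscr_Y$ is its ideal sheaf; in particular $\Iscr_\emptyset=\OO_\Xscr$. All statements about \cite{KY} refer to its arXiv version dated January 4, 2017.

\section{Preliminaries}
\label{sec:prelim}

This section fixes terminology, which agrees with that of \cite{KY} except that our strata are closed. For the construction of the skeleton, see \cite[\S3]{MN} or \cite[\S3]{BFJ}.

\subsection{Strictly semistable model}
\label{subsec:model}
A \emph{regular strictly semistable model} of $X$ is a regular, proper, flat $R$-scheme $\Xscr$ with generic fiber $X$ that is Zariski locally \'etale over schemes of the form $\Spec R[x_0,\dots,x_d]/(x_0\cdots x_r-\varpi)$ with $0\leq r\leq d$. Its special fiber
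\[
\Xscr_s=\operatorname{div}(\varpi)=E_1+\dots+E_\ell
\]
is a reduced divisor with strict normal crossings. For a nonempty subset $J\subset\{1,\dots,\ell\}$, the intersection $E_J:=\bigcap_{i\in J}E_i$ is empty or smooth over $k$ of pure dimension $d+1-|J|$.

A \emph{stratum} is a connected component $Z$ of some $E_J$. The set $J$ is recovered as $J(Z):=\{i\mid Z\subset E_i\}$. We put
\[
\partial Z:=\sum_{i\notin J(Z)}E_i|_Z .
\]
This is a reduced divisor on $Z$ whose components are strata of smaller dimension. The relative dualizing sheaf $\omega_{\Xscr/R}$ is a line bundle extending $\omega_X$. Since $E_1+\dots+E_\ell$ is principal, the adjunction formula reads
\begin{equation}
\label{eqn:adjunction}
\omega_Z\cong\omega_{\Xscr/R}\Bigl(\sum_{i\in J(Z)}E_i\Bigr)\Big|_Z
\cong\omega_{\Xscr/R}|_Z(-\partial Z).
\end{equation}

\subsection{Skeleton}
\label{subsec:skeleton}
Let $Z$ be a stratum with generic point $\xi_Z$, and let $T_i$ be any local equation of $E_i$ at $\xi_Z$; it is a unit if $i\notin J(Z)$. After a choice of coefficient field, each $f\in\OO_{\Xscr,\xi_Z}$ has an expansion $\sum_\alpha\lambda_\alpha T^\alpha$ in the completed local ring $\kappa(\xi_Z)[\![T_i : i\in J(Z)]\!]$. For $u$ in the simplex
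\[
\sigma_Z:=\{u\in\RR_{\geq0}^\ell\mid u_1+\dots+u_\ell=1,\ u_i=0\text{ for }i\notin J(Z)\},
\]
the formula
\begin{equation}
\label{eqn:valuation}
v_{Z,u}(f):=\min\{\langle u,\alpha\rangle\mid\lambda_\alpha\neq0\}
\end{equation}
defines a valuation of $K(X)$ that is independent of the choices. We identify it with the point $\exp(-v_{Z,u})$ of $X^{\an}$. The \emph{skeleton} $S(\Xscr)$ is the set of all these points. Each of its points is $v_{Z,u}$ for exactly one pair $(Z,u)$ with $J(Z)=\{i\mid u_i>0\}$. We call such pairs \emph{interior}.

Three properties can be read from \eqref{eqn:valuation}.
\begin{enumerate}
\item[(V1)] We have $v_{Z,u}(T_i)=u_i$ for $1\leq i\leq\ell$.
\item[(V2)] If $(Z,u)$ is interior and $f\in\OO_{\Xscr,\xi_Z}$, then $v_{Z,u}(f)=0$ if and only if $f$ is a unit.
\item[(V3)] For $f\in K(X)^\times$, the function $u\mapsto v_{Z,u}(f)$ is a difference of two minima of finitely many linear forms with integer coefficients.
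\end{enumerate}
For (V3), note that a subset of $\ZZ_{\geq0}^{J(Z)}$ has only finitely many minimal elements.

\subsection{Unimodular and faithful tropicalizations}
\label{subsec:faithful}
Tropical projective space $\TT\PP^n$ is the quotient of $(\RR\cup\{\infty\})^{n+1}\setminus\{(\infty,\dots,\infty)\}$ by translation along $\RR(1,\dots,1)$. It contains $\RR^n$ as the set of points $(0:x_1:\cdots:x_n)$ with all $x_j$ finite. The map \eqref{eqn:map} sends $S(\Xscr)$ into this $\RR^n$, by
\[
\varphi(v)=\bigl(v(s_1/s_0),\dots,v(s_n/s_0)\bigr).
\]

Let $P\subset\RR^\ell$ be a rational polyhedron, and let $H$ be the linear span of the differences of its points. A map $P\to\RR^n$ is \emph{unimodular} if it is injective and has the form $u\mapsto Cu+b$, where $b\in\QQ^n$ and $C$ is an integer matrix with $C(H\cap\ZZ^\ell)=C(H)\cap\ZZ^n$.

\begin{Definition}[{\cite[Definition~2.5]{KY}}]
Let $s_0,\dots,s_n$ be nonzero sections of a line bundle on $X$ with no common zero. The map $\varphi$ is a \emph{unimodular tropicalization} of $S(\Xscr)$ if each $\sigma_Z$ is a finite union of rational polyhedra on which $u\mapsto\varphi(v_{Z,u})$ is unimodular. It is a \emph{faithful tropicalization} if, in addition, it is injective on $S(\Xscr)$.
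\end{Definition}

Since $S(\Xscr)$ is compact, a faithful tropicalization maps it homeomorphically onto its image.

\section{Vanishing and global generation}
\label{sec:generation}

In Sections \ref{sec:generation}--\ref{sec:faithful}, we work under the hypotheses of Theorem~\ref{thm:main} and fix $m\geq\phi(d)$. For a union $Y$ of strata, possibly empty, we set
\[
\Mscr:=\Lscr^{\otimes m}\otimes\omega_{\Xscr/R},\qquad
\Mscr_Y:=\Iscr_Y\otimes\Mscr\subset\Mscr .
\]
Every $\Mscr_Y$ restricts to $L^{\otimes m}\otimes\omega_X$ on $X$.

Call a coherent sheaf $\Fscr$ on $\Xscr$ \emph{good} if it is globally generated and $H^1(\Xscr,\Fscr)=0$. Kodaira's theorem says that $H^i(Z,N\otimes\omega_Z)=0$ for $i>0$ when $N$ is an ample line bundle on a smooth projective variety $Z$ over a field of characteristic zero (see \cite[\S2]{DI}). Together with the definition of $\phi(d)$, it shows that $\Lscr^{\otimes m}|_Z\otimes\omega_Z$ is good for every stratum $Z$.

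\begin{Lemma}
\label{lem:good}
Let $\Fscr$ be a coherent sheaf on $\Xscr$.
\begin{enumerate}
\item If a subsheaf $\Fscr'$ and the quotient $\Fscr/\Fscr'$ are good, then $\Fscr$ is good.
\item If $\Fscr$ has no $\varpi$-torsion and $\Fscr/\varpi\Fscr$ is good, then $\Fscr$ is good.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The cohomology sequence shows that $H^1(\Fscr)=0$ and that all sections of $\Fscr/\Fscr'$ lift to $\Fscr$. These lifts and the sections of $\Fscr'$ generate $\Fscr$.

(2) Consider $0\to\Fscr\xrightarrow{\varpi}\Fscr\to\Fscr/\varpi\Fscr\to0$. Multiplication by $\varpi$ is surjective on the finitely generated $R$-module $H^1(\Fscr)$, so $H^1(\Fscr)=0$ by Nakayama's lemma. Hence all sections of $\Fscr/\varpi\Fscr$ lift. By Nakayama's lemma again, the lifts generate $\Fscr$ at every point of $\Xscr_s$. This suffices, because $\Xscr_s$ contains all closed points of the proper $R$-scheme $\Xscr$.
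\end{proof}

\begin{Proposition}
\label{prop:generation}
For every union $Y$ of strata, $\Mscr_Y$ is good.
\end{Proposition}

\begin{proof}
We first show that $\Mscr_Y/\Mscr_{Y'}$ is good for all unions of strata $Y\subset Y'$, by induction on the number of strata contained in $Y'$ but not in $Y$. If there are none, the quotient is zero. Otherwise let $Z$ be one of least dimension, so that $\partial Z\subset Y$. We claim that
\begin{equation}
\label{eqn:ideal}
\Iscr_Y\cdot\OO_Z=\OO_Z(-\partial Z).
\end{equation}
The inclusion $\subset$ holds because $\partial Z$ is reduced and lies in $Y$. For the other inclusion, let $x\in Z$, and let $Z'\subset Y$ be a stratum through $x$. If $J(Z')\subset J(Z)$, then the connected set $Z$ would lie in the connected component $Z'$ of $E_{J(Z')}$, contrary to $Z\not\subset Y$. So $Z'\subset E_i$ for some $i\notin J(Z)$. Hence a local equation of $\sum_{i\notin J(Z)}E_i$ at $x$ belongs to $\Iscr_{Y,x}$, which proves \eqref{eqn:ideal}.

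The kernel of $\Iscr_Y\to\OO_Z$ is $\Iscr_{Y\cup Z}$. Thus \eqref{eqn:ideal} and \eqref{eqn:adjunction} give
\[
\Mscr_Y/\Mscr_{Y\cup Z}\cong\Mscr|_Z(-\partial Z)\cong\Lscr^{\otimes m}|_Z\otimes\omega_Z,
\]
which is good. The sheaf $\Mscr_{Y\cup Z}/\Mscr_{Y'}$ is good by induction, so $\Mscr_Y/\Mscr_{Y'}$ is good by Lemma~\ref{lem:good}(1).

Now consider the inclusions
\[
\Mscr_Y\ \supset\ \Mscr_{\Xscr_s}=\varpi\Mscr_\emptyset\ \supset\ \varpi\Mscr_Y .
\]
The two successive quotients are isomorphic to $\Mscr_Y/\Mscr_{\Xscr_s}$ and $\Mscr_\emptyset/\Mscr_Y$, and both are good by the above. By Lemma~\ref{lem:good}, the sheaf $\Mscr_Y/\varpi\Mscr_Y$ is good, and then so is $\Mscr_Y$.
\end{proof}

\section{Unimodular tropicalization}
\label{sec:unimodular}

Let $n$ be as in Theorem~\ref{thm:main}. We put
\[
Y_0:=\emptyset,\qquad Y_i:=E_i\quad(1\leq i\leq\ell),
\]
and we let $Y_{\ell+1},\dots,Y_n$ be any unions of strata. They will be specified in Section~\ref{sec:faithful}.

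\subsection*{General sections}
Let $Y$ be a union of strata and let $x\in\Xscr$. The fiber $\Mscr_Y\otimes\kappa(x)$ is nonzero, because $\Iscr_{Y,x}\neq0$. By Proposition~\ref{prop:generation}, the sections with zero image in this fiber form a proper $\QQ$-subspace of $H^0(\Xscr,\Mscr_Y)$. A $\QQ$-vector space is not a finite union of proper subspaces, so some section has nonzero image at each of finitely many prescribed points.

We use this to choose $s_j\in H^0(\Xscr,\Mscr_{Y_j})$ for $j=0,\dots,n$ in turn. Let $W_j\subset X$ be the common zero set of $s_0,\dots,s_{j-1}$, with $W_0=X$. We require $s_j$ to have nonzero image in the fiber of $\Mscr_{Y_j}$ at every $\xi_Z$ and at every generic point of $W_j$. Then $W_j$ has codimension at least $j$ in $X$. Since $n\geq d$, the restrictions of $s_0,\dots,s_n$ to $X$ are nonzero sections of $L^{\otimes m}\otimes\omega_X$ with no common zero. Let $\varphi\colon X^{\an}\to\TT\PP^n$ be the map they define.

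\subsection*{Coordinates on the skeleton}
Put $f_j:=s_j/s_0$, and let $Z$ be a stratum. The section $s_0$ generates $\Mscr$ at $\xi_Z$. Therefore $f_j$ lies in the ideal $\Iscr_{Y_j,\xi_Z}$, and by Nakayama's lemma it generates this ideal whenever the ideal is principal. In particular:
\begin{enumerate}
\item[(a)] for $1\leq i\leq\ell$, the function $f_i$ is a local equation of $E_i$ at $\xi_Z$;
\item[(b)] for every $j$, the function $f_j\in\OO_{\Xscr,\xi_Z}$ is a unit if and only if $Z\not\subset Y_j$.
\end{enumerate}

\begin{Proposition}
\label{prop:unimodular}
For every stratum $Z$ and every $u\in\sigma_Z$,
\begin{equation}
\label{eqn:graph}
\varphi(v_{Z,u})=\bigl(u_1,\dots,u_\ell,\ v_{Z,u}(f_{\ell+1}),\dots,v_{Z,u}(f_n)\bigr).
\end{equation}
Moreover, $\varphi$ is a unimodular tropicalization of $S(\Xscr)$.
\end{Proposition}

\begin{proof}
The formula follows from (a) and (V1). By (V3), $\sigma_Z$ is a finite union of rational polyhedra on each of which \eqref{eqn:graph} has the form $u\mapsto(u,Gu)$ for an integer matrix $G$. Such a map is injective, and a vector $(w,Gw)$ is integral exactly when $w$ is. Hence it is unimodular.
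\end{proof}

\section{Faithful tropicalization}
\label{sec:faithful}

By \eqref{eqn:graph}, it only remains to distinguish simplices with the same vertices. If $c=1$ there are none, and the next lemma is vacuous.

\begin{Lemma}
\label{lem:separate}
One can choose $Y_{\ell+1},\dots,Y_n$ so that, for any strata $Z\neq Z'$ with $J(Z)=J(Z')$, some $Y_j$ contains exactly one of $Z$ and $Z'$.
\end{Lemma}

\begin{proof}
Put $q:=\lceil\log_2c\rceil$. For each $J$, label the components of $E_J$ by distinct binary words of length $q$. For $0\leq e<d$ and $1\leq b\leq q$, form the union of all $e$-dimensional strata whose $b$-th digit is $1$. It contains no other $e$-dimensional stratum. Since $n\geq\ell+dq$, we may take these $dq$ unions for $Y_{\ell+1},\dots,Y_{\ell+dq}$ and let the remaining $Y_j$ be empty. Two strata as in the statement have the same dimension $e<d$, and their labels differ in some digit.
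\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Choose the $Y_j$ as in Lemma~\ref{lem:separate}, and construct $\varphi$ as in Section~\ref{sec:unimodular}. It is unimodular by Proposition~\ref{prop:unimodular}. Suppose that $\varphi(v_{Z,u})=\varphi(v_{Z',u'})$ for interior pairs $(Z,u)$ and $(Z',u')$. Then $u=u'$ by \eqref{eqn:graph}, and so $J(Z)=J(Z')$. By (b) and (V2), we have for every $j$
\[
Z\subset Y_j\iff v_{Z,u}(f_j)\neq0\iff v_{Z',u'}(f_j)\neq0\iff Z'\subset Y_j .
\]
Hence $Z=Z'$, and $\varphi$ is injective on $S(\Xscr)$.
\end{proof}

\section{Number of sections}
\label{sec:number}

In this section, we use hyperelliptic curves to show that the logarithmic term in Theorem~\ref{thm:main} is needed.

\begin{proof}[Proof of Proposition~\textup{\ref{prop:lower}}]
Put $h(x):=\prod_{a=1}^c(x-a)$. Let $\pi\colon\Xscr\to\PP^1_R$ be the double cover
\[
y^2=h(x)^2+\varpi,
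\]
with $\pi_*\OO_\Xscr=\OO\oplus\OO(-c)$. The line bundle $\Lscr:=\pi^*\OO(1)$ is relatively ample. The functions $T_1:=y-h$ and $T_2:=y+h$ satisfy $T_1T_2=\varpi$. The special fiber consists of two copies $E_1,E_2$ of $\PP^1_k$, given by $T_1=0$ and $T_2=0$, which meet at the $c$ points $P_a=(a,0)$. Since $2h'$ is a unit at $P_a$, the map $(T_1,T_2)$ to $\Spec R[x_0,x_1]/(x_0x_1-\varpi)$ is \'etale there. At all other points of $\Xscr_s$, the map $\pi$ is \'etale. By properness, the resulting charts cover $\Xscr$. Thus $\Xscr$ is regular and strictly semistable. It is also connected, so its generic fiber $X$ is a connected smooth projective curve.

By the Hurwitz formula, $L^{\otimes m}\otimes\omega_X\cong\pi^*\OO(c+m-2)|_X$. Its sections are the expressions $A+By$ with $A,B\in K[x]$ and
\begin{equation}
\label{eqn:degrees}
\deg A\leq c+m-2,\qquad\deg B\leq m-2 .
\end{equation}
Suppose that $N$ nonzero sections give a map $\varphi$ that is injective on $S(\Xscr)$. Multiplying all of them by $T_2$ does not change their ratios, and
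\[
T_2(A+By)=T_2(A+Bh)+\varpi B .
\]
So on the skeleton we have $\varphi(v)=(v(g_1):\cdots:v(g_N))$, where $g_j=T_2A_j+B_j$ and the pair $(A_j,B_j)\neq(0,0)$ satisfies \eqref{eqn:degrees}. Scaling $g_j$ by a power of $\varpi$ only translates $\varphi$. We may therefore assume that $A_j,B_j\in R[x]$ and that their reductions $\bar A_j,\bar B_j\in k[x]$ are not both zero. Since $\deg\bar B_j<c=\deg h$, the polynomial
\[
g_j|_{E_1}=2h\bar A_j+\bar B_j
\]
is nonzero, and its degree is at most $3c$. If $w_{a,j}$ denotes its order at $x=a$, then
\begin{equation}
\label{eqn:budget}
\sum_{a=1}^cw_{a,j}\leq3c\qquad(1\leq j\leq N).
\end{equation}

Put $t:=1/(3c+1)$, and consider the $c$ distinct points $v_a:=v_{P_a,(1-t,t)}$ of the skeleton. In the expansion of $g_j$ at $P_a$, the lowest monomial not divisible by $T_1$ is $T_2^{w_{a,j}}$. Every monomial divisible by $T_1$ has weight at least $1-t=3ct\geq tw_{a,j}$. Hence $v_a(g_j)=tw_{a,j}$. By injectivity, the vectors $w_a:=(w_{a,1},\dots,w_{a,N})\in\ZZ_{\geq0}^N$ are pairwise distinct.

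Write $|w|$ for the sum of the entries of $w$. By \eqref{eqn:budget}, the average of the $|w_a|$ is at most $3N$. The inequality of arithmetic and geometric means now gives
\[
c\,2^{-3N}\leq\sum_{a=1}^c2^{-|w_a|}\leq\sum_{w\in\ZZ_{\geq0}^N}2^{-|w|}=2^N .
\]
Thus $N\geq\frac14\log_2c$.
\end{proof}

Since $\phi(1)=2$, Theorem~\ref{thm:main} applies to these curves. The least number of sections giving a faithful tropicalization therefore lies between $\frac14\log_2c$ and $\lceil\log_2c\rceil+3$. For $c>2^{16}$ it exceeds $\ell+d+1=4$.

\end{document}
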